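\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cd}{\mathcal D}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\inte}{int}

\title{The quasi-isometry types of 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every one-ended finitely presented group $G$ there is a bounded degree triangulation of $\R^3$ that is quasi-isometric to $G\times\Z$. Here $\R^3$ can be replaced by any one-ended orientable $3$-manifold. We also characterise the bounded degree graphs that are quasi-isometric to a complete Riemannian metric on $\R^3$, which gives the three-dimensional counterpart of a theorem of Mess and Maillot. Some of these metrics are quasi-isometric to no bounded degree triangulation of $\R^3$.
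\end{abstract}

\maketitle

\section{Introduction}

Moise \cite{Moise} proved that every $3$-manifold can be triangulated. If the manifold is open, the $1$-skeleton of a triangulation is an infinite graph, and one may ask how much the topology of the manifold says about the large-scale geometry of this graph. In dimension two it says a great deal. By work of Mess \cite{Mess} and Maillot \cite{Maillot}, which grew out of the Seifert fibre space conjecture, a finitely generated group that is quasi-isometric to a complete Riemannian metric on $\R^2$ is virtually a surface group. Georgakopoulos \& Vigolo \cite{GV} recently strengthened the triangulation theorem behind Maillot's proof. They showed that a complete Riemannian surface has a quasi-isometric triangulation as soon as it has a uniform net, and they asked what happens in higher dimensions.

In this paper we study which large-scale geometries occur in dimension three. Our main result says that, after taking a product with a line, only the obvious obstructions remain, even if the degrees are required to be bounded. (See Section~\ref{ssec:coarse} for the definitions.)

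\begin{alphthm}\label{thm:A}
The following are equivalent for a connected graph $X$ of bounded degree:
\begin{enumerate}
\item $X$ is one-ended and coarsely simply connected;
\item $\R^3$ has a bounded degree triangulation quasi-isometric to $X\times \Z$;
\item every one-ended orientable $3$-manifold has a bounded degree triangulation quasi-isometric to $X\times\Z$.
\end{enumerate}
\end{alphthm}

A Cayley graph is coarsely simply connected exactly when the group is finitely presented. Thus $\R^3$ has a bounded degree triangulation quasi-isometric to $H\times\Z^3$ for \emph{every} finitely presented group $H$. This includes $\Z^d$ for all $d\geq3$, groups of infinite asymptotic dimension, and groups with unsolvable word problem. In the other direction, the Whitehead manifold has a bounded degree triangulation quasi-isometric to $\Z^3$.

For arbitrary complete metrics, which is the setting of the Mess--Maillot theorem, we obtain a characterisation with no extra factor.

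\begin{alphthm}\label{thm:B}
The following are equivalent for a connected graph $X$ of bounded degree:
\begin{enumerate}
\item $X$ is one-ended, coarsely simply connected, and simply connected at infinity;
\item $\R^3$ has a complete Riemannian metric quasi-isometric to $X$;
\item every one-ended orientable $3$-manifold has a complete Riemannian metric quasi-isometric to $X$.
\end{enumerate}
In particular, a finitely generated group is quasi-isometric to a complete Riemannian metric on $\R^3$ if and only if it is finitely presented, one-ended and simply connected at infinity.
\end{alphthm}

A complete Riemannian manifold has a uniform net if and only if it is quasi-isometric to a graph of bounded degree (see \cite{Kanai} and \cite[Corollary 4.2]{GV}). So Theorem~\ref{thm:B} lists all quasi-isometry types of complete metrics on $\R^3$ with a uniform net.

\subsection{Is the extra factor needed?}
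In general it is.

\begin{alphthm}\label{thm:C}
There is a complete Riemannian metric on $\R^3$ that has a uniform net, but is not quasi-isometric to any bounded degree triangulation of $\R^3$.
\end{alphthm}

The question in \cite[Section 5.4]{GV} asks for quasi-isometric triangulations of a given manifold, with no condition on the degrees, and we do not address it in that form. Theorem~\ref{thm:C} shows that a degree bound cannot be added to it, even for $\R^3$ with a uniform net, and even if the quasi-isometry need not be the identity. The obstruction is the undecidability of the triviality problem for groups.

On the other hand, the classical homogeneous geometries need no extra factor.

\begin{alphthm}\label{thm:D}
Every simply connected, completely solvable Lie group of dimension $d\geq 3$ is quasi-isometric to a bounded degree triangulation of $\R^3$. In particular, this holds for simply connected nilpotent Lie groups and for symmetric spaces of non-compact type, of any dimension $d\geq3$.
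\end{alphthm}

\subsection{On mapping class groups and local moves}
To prove Theorem~\ref{thm:A} we thicken $X$ to a surface $\Sigma$ of infinite genus. The product $\Sigma\times\R$ has the right geometry, and it can be turned into any one-ended orientable $3$-manifold by surgery along one curve in each integer level. These curves are long and complicated, so the surgeries destroy the geometry. We repair this by shortening each curve through a long sequence of changes of bounded size, performed one level at a time. The sequence takes up room in the $\Z$-direction, but it does not raise the degrees.

What makes this possible is Theorem~\ref{thm:moves}: if $X$ is coarsely simply connected, then local moves generate \emph{all} compactly supported mapping classes of $\Sigma$. The same theorem, with control on where the moves take place, gives Theorem~\ref{thm:B}.

\subsection{Related work}
Maillot \cite{Maillot3} obtained rigidity in dimension three under a conformal hypothesis. For instance, a group quasi-isometric to a complete metric of bounded geometry in the conformal class of Euclidean or hyperbolic $3$-space is quasi-isometric to that space. Heim \& Thomas \cite{HT} recently showed that certain $3$-dimensional Poincar\'e duality groups are quasi-isometric to metrics of bounded geometry on $\R^3$.

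The closest precursor of Theorem~\ref{thm:B} is the theorem of Ferry \& Okun \cite{FO} on Gromov--Hausdorff limits of Riemannian metrics on a fixed closed manifold of dimension at least three. It gives no control on local geometry. Lackenby \& Souto \cite{LS} have announced triangulations of $S^3$ whose dual graphs are expanders, which is an instance of flexibility with such control. Realising a gluing map by a stack of simple layers goes back to Lickorish \cite{Lickorish}, and the commutator in Lemma~\ref{lem:clasp} is a standard relation in surface braid groups, cf.\ \cite{Birman}.

\section{Notation and preliminaries}

Manifolds are connected, and have no boundary unless one is indicated. In dimensions two and three we pass freely between the topological, piecewise linear and smooth categories.

\subsection{Coarse topology}\label{ssec:coarse}
Graphs carry the metric in which every edge has length one, and $X\times\Z$ is the Cartesian product of $X$ with a two-way infinite path. A triangulation has \emph{bounded degree}, or is \emph{quasi-isometric} to a given space, if this is true of its $1$-skeleton. For a set $C$ of vertices of a simplicial complex $K$, we write $K-C$ for the full subcomplex on the other vertices.

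Let $X$ be a connected graph of bounded degree. For $r\geq1$, let $X_r$ be the $2$-complex whose simplices are the sets of at most three vertices with diameter at most $r$. It has bounded degree and is quasi-isometric to $X$. We call $X$ \emph{coarsely simply connected} if some $X_r$ is simply connected. We call it \emph{simply connected at infinity} if this $r$ can be chosen so that, in addition, for every finite $C\subset V(X)$ there is a finite $C'\supseteq C$ such that all loops in $X_r-C'$ are null-homotopic in $X_r-C$. For groups this is the usual notion \cite{Brick}.

\begin{lem}\label{lem:necessary}
Let $X$ be a connected graph of bounded degree, and let $n\geq3$.
\begin{enumerate}
\item If $X$ is quasi-isometric to a complete Riemannian metric on $\R^n$, or to a bounded degree triangulation of $\R^n$, then $X$ is one-ended, coarsely simply connected and simply connected at infinity.
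\item If $X\times\Z$ has these three properties, then $X$ has the first two.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In both cases $X$ is quasi-isometric to a proper geodesic metric on $\R^n$, so it has one end. Let $f\colon\R^n\to V(X)$ be a quasi-isometry with quasi-inverse $g$. Given a closed walk in $X$, join the $g$-images of consecutive vertices by geodesics. The resulting loop bounds a disc in $\R^n$, and the disc can be chosen far from the origin if the loop is far enough from it. Triangulate the disc finely and apply $f$ to its vertices. This gives a disc in $X_r$ whose boundary fellow-travels the given walk, and hence a null-homotopy of the walk in $X_r$, where $r$ depends only on the quasi-isometry constants. Finally, every loop in $X_r$ is homotopic to a closed walk in $X$ within a bounded neighbourhood of itself.

(2) The projection is a retraction $(X\times\Z)_r\to X_r$, so $X$ is coarsely simply connected. It is infinite, since otherwise $X\times\Z$ has two ends. Suppose that $C$ is finite and $X-C$ has at least two infinite components, one of which is $U$. Let $u(x)=d(x,C)$ for $x\in U$, and $u(x)=-d(x,C)$ otherwise. Then $(x,t)\mapsto(u(x),t)$ extends affinely to a proper map $(X\times\Z)_r\to\R^2$. Let $\gamma$ be a path in $X$ from $\{u\leq -R\}$ to $\{u\geq R\}$. The boundary of $\gamma\times[-R,R]$ avoids any given finite set when $R$ is large, and its image winds once around the origin. This contradicts simple connectivity at infinity.
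\end{proof}

\begin{lem}\label{lem:tree}
In a connected, locally finite, one-ended graph, every ray $r$ lies in a spanning tree that consists of $r$ with a finite tree attached at each vertex.
\end{lem}
\begin{proof}
Partition the vertices into finite connected sets $A_1,A_2,\dots$ that meet $r$ in consecutive non-empty segments. To do so, suppose that the complement of $A_1\cup\dots\cup A_{n-1}$ is connected. Choose in it a finite connected set that contains the first unused vertex of some fixed enumeration and meets the rest of $r$ in a non-empty initial segment. Adding the finite components that this set cuts off gives $A_n$. Now extend each segment of $r$ to a spanning tree of the corresponding $A_n$.
\end{proof}

\subsection{Metrics from covers}
A locally finite cover $(M_v)_{v\in V(X)}$ of a manifold by compact connected sets is \emph{modelled on $X$} if there is $k$ such that
\[
d(u,v)\leq1\ \Longrightarrow\ M_u\cap M_v\neq\emptyset\ \Longrightarrow\ d(u,v)\leq k .
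\]
Here $X$ is again a connected graph of bounded degree.

\begin{remark}\label{rmk:blocks}
If the $M_v$ are subcomplexes of a triangulation and have boundedly many simplices, then the triangulation has bounded degree and is quasi-isometric to $X$. When we glue triangulated blocks together, we tacitly take a barycentric subdivision at the end so that the result is simplicial.
\end{remark}

\begin{lem}\label{lem:metric}
If a smooth manifold $M$ of dimension at least three has a cover modelled on $X$, then it has a complete Riemannian metric quasi-isometric to $X$.
\end{lem}
\begin{proof}
Thicken the $M_v$ to connected, relatively compact open sets $U_v$ that form a locally finite cover with the same intersecting pairs. This cover has some finite multiplicity $m$. Take a subordinate partition of unity $(\varphi_v)$ and any Riemannian metric $g_0$, and set $g=g_0+m^2\sum_v d\varphi_v^2$. At each point some $\varphi_v$ is at least $1/m$, so every path of $g$-length less than $1$ lies in some $U_v$.

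Choose a locally finite set of points that is $1$-dense for $g$, and assign each point to a vertex $v$ such that it lies in $U_v$. Adding points, we may assume that for each edge $uv$ some point assigned to $u$ is joined to some point assigned to $v$ by an arc $\alpha_{uv}\subset U_u\cap U_v$ of length less than $1$. By general position, there are pairwise disjoint arcs, one in each $U_v$ and passing through the finitely many points assigned to $v$, such that the arc of $v$ misses $\alpha_e$ unless $v\in e$. Thicken them to disjoint smooth closed balls $N_v\subset U_v$ with the same properties.

Fix a collar of $\partial N_v$ in $N_v$ made of normal segments of length less than $1$, and call the rest of $N_v$ its \emph{core}. Let $\chi\colon M\to[0,1]$ be a smooth function that vanishes outside the balls, increases to $1$ along the outer half of each normal segment, and equals $1$ on the rest of each ball. Let $\lambda\colon M\to(0,1]$ be smooth, equal to $1$ wherever $\chi<1$, and so small on the cores that they have diameter at most $1$ for the metric
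\[
g'=\lambda^2g+d\chi^2 .
\]
With respect to $g'$, each $N_v$ has diameter at most $5$, the balls of adjacent vertices are at distance at most $1$, and every point is within distance $1$ of some ball.

A path of $g'$-length less than $1$ cannot meet both $\{\chi=0\}$ and $\{\chi=1\}$. So it either stays in one ball or has $g$-length less than $1$, and in both cases it lies in some $U_v$. Cutting a path of length $\ell$ from $N_u$ to $N_v$ into such pieces gives $d(u,v)\leq k(\ell+2)$. Hence $g'$ is quasi-isometric to $X$. It is complete because each bounded set is covered by finitely many $U_v$.
\end{proof}

\subsection{Heegaard splittings and surgery}
Let $E_1,E_2,\dots$ be a locally finite family of disjoint discs in the boundary of $\R^2\times[0,\infty)$. Let $W$ be the orientable manifold obtained by attaching, for each $j$, a $1$-handle with both feet in $E_j$. Its boundary is the orientable surface with one end and infinite genus, which is unique up to homeomorphism \cite{Richards}. We denote this surface by $\Sigma$.

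Consider an orientable $3$-dimensional thickening of a connected, locally finite, one-ended graph with infinitely many independent cycles. It is homeomorphic to $W$ (cf.\ \cite{FM97}). Indeed, the tree of Lemma~\ref{lem:tree} thickens to a half-space, and the other edges give a locally finite family of $1$-handles. The boundary plane is exhausted by discs that contain both feet or neither foot of each handle, and the $E_j$ can be chosen between consecutive discs.

Now let $M$ be a one-ended orientable $3$-manifold. Applying this to the $1$-skeleton and the dual $1$-skeleton of a triangulation, we obtain a splitting
\begin{equation}\label{eq:heegaard}
M=W^-\cup_\Sigma W^+,\qquad W^\pm\cong W .
\end{equation}

Let $a\subset\Sigma$ be a simple closed curve. \emph{Surgery along $a$ at height $n$} is the Dehn surgery on $a\times\{n\}\subset\Sigma\times\R$ in which a parallel copy of $a$ in $\Sigma\times\{n\}$ becomes a meridian. Equivalently, we cut along $\Sigma\times\{n\}$, attach a $2$-handle along $a$ to each side, and glue the two compressed surfaces together.

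\begin{lem}\label{lem:surgery}
For every splitting \eqref{eq:heegaard} there are non-separating simple closed curves $a_n\subset\Sigma$, $n\in\Z$, such that surgery along each $a_n$ at height $n$ turns $\Sigma\times\R$ into $M$, with $\Sigma\times\{1/2\}$ as the splitting surface.
\end{lem}
\begin{proof}
It suffices to obtain $W$ from $\partial W\times[1/2,\infty)$, relative to the boundary. Let $T_j\subset\partial W$ be the one-holed torus that replaces $E_j$. Let $m_j\subset T_j$ be the meridian of the $1$-handle, and let $l_j\subset T_j$ cross $m_j$ once. Choose $a_1,a_2,\dots$ among these curves so that, for every $j$, the terms lying in $T_j$ form the infinite sequence $m_j,l_j,m_j,l_j,\dots$.

Compressing $T_j$ along either curve gives a disc. These discs cut the surgered $T_j\times[1/2,\infty)$ into compact pieces. The first is $T_j\times I$ with a $2$-handle along $m_j$, which is $E_j\times I$ with the $j$th $1$-handle. Every later piece is $T_j\times I$ with a $2$-handle along $m_j$ on one side and one along $l_j$ on the other. It is a ball, and hence a copy of $E_j\times I$, compatibly with the product structure on $\partial T_j\times I$. Outside the $T_j$ the product is unchanged, so the result is $W$.
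\end{proof}

\section{Generating mapping classes by local moves}

\begin{convention}
In this section and the next, $K$ is a connected, one-ended simplicial complex of dimension at most two and of bounded degree.
\end{convention}

A \emph{decomposition} of $\Sigma$ is a locally finite cover $\cd=(P_v)_{v\in V(K)}$ by compact connected subsurfaces of genus $1$, $2$ or $3$, called \emph{pieces}, with the following property. If $uv$ is an edge then $P_u\cap P_v$ is a single common boundary circle $c_{uv}$, and all other pairs of pieces are disjoint. For a subcomplex $L$ we set $P_L=\bigcup_{v\in V(L)}P_v$. A \emph{move at a simplex $\sigma$} replaces a decomposition by another one that has the same pieces $P_v$ for all $v\notin\sigma$.

We call $\cd$ \emph{standard} if all its pieces have genus $2$. For an example, take a handlebody $W_v$ of genus $2$ for each vertex, and glue $W_u$ to $W_v$ along a boundary disc for each edge $uv$, using disjoint discs and respecting orientations. The result $W_K$ is homeomorphic to $W$, and the sets $W_v\cap\partial W_K$ form a standard decomposition of its boundary.

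The main technical result of the paper is the following.

\begin{thm}\label{thm:moves}
Let $\cd$ be a standard decomposition. Let $L\subseteq L'$ be finite, connected, full subcomplexes of $K$ such that $\pi_1(L)\to\pi_1(L')$ is trivial, and let $o$ be a vertex of $L$. If $f$ is a diffeomorphism of $\Sigma$ supported in $\inte(P_L)\smallsetminus P_o$, then $\cd$ can be turned into $f\cd$ by finitely many moves at simplices of $L'$.
\end{thm}

We fix some notation for the proof. Let $S=P_{L'}$. Write $\cd'\sim\cd''$ if two decompositions are related by finitely many moves at simplices of $L'$. Diffeomorphisms preserve this relation, so
\[
\Gamma=\{g\mid g\text{ is a diffeomorphism supported in }\inte S\text{ and }g\cd\sim\cd\}
\]
is a group. For every decomposition $\cd'=(P'_v)\sim\cd$ and every simplex $\sigma$ of $L'$,
\begin{equation}\label{eq:local}
\Gamma\text{ contains all diffeomorphisms supported in }\inte P'_\sigma ,
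\end{equation}
because such a $g$ satisfies $g\cd\sim g\cd'\sim\cd'\sim\cd$. The sets $\inte P_\sigma$ cover $\inte S$. By the fragmentation lemma \cite[Chapter 2]{Banyaga}, $\Gamma$ therefore contains every diffeomorphism that is isotopic to the identity with compact support in $\inte S$. So we may regard $\Gamma$ as a subgroup of the mapping class group $\Mod(S)$.

By a \emph{handle} we mean a subsurface that is a one-holed torus. Fix two disjoint handles $H,Z\subset\inte P_o$. The plan is to move the two feet of $H$ independently of each other, with $Z$ serving as an auxiliary handle.

\subsection{Carrying a handle}
Let $Y$ be either $H$ or $Z$, and let $\widehat S$ be obtained from $S$ by replacing $Y$ with a disc $D$. Let $(g_t)_{t\in[0,1]}$ be an isotopy supported in $\inte\widehat S$, such that $g_0$ is the identity and $g_1(D)$ lies in the interior of a piece. Pulling the pieces back by $g_1$, and putting $Y$ back in place of $D$, gives a decomposition $\cd'$ of $\Sigma$. We say that $\cd'$ is obtained by \emph{carrying} $Y$. If $g_1$ is the identity near $D$, then it defines a diffeomorphism of $S$, called a \emph{push} of $Y$.

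\begin{lem}\label{lem:carry}
If $\cd'$ is obtained by carrying $Y$, then $\cd'\sim\cd$. In particular, every push of $Y$ lies in $\Gamma$.
\end{lem}
\begin{proof}
Deform the isotopy, keeping its ends fixed, so that the disc first shrinks, then travels, and finally expands. We can then choose times $0=t_0<\dots<t_n=1$ such that each $g_{t_i}(D)$ lies in the interior of a piece, and such that for $t\in[t_i,t_{i+1}]$ the disc stays in the interior of the union of the two pieces of an edge $e_i$. At each time $t_i$ we obtain a decomposition $\cd_i$. Only one handle has been displaced, so its pieces do have genus $1$, $2$ or $3$.

The motion of the disc during $[t_i,t_{i+1}]$ extends to an isotopy supported in the two pieces of $e_i$. Using this isotopy in place of $(g_t)$ changes $\cd_i$ by a move at $e_i$. The result differs from $\cd_{i+1}$ by an isotopy that fixes $D$, and hence by an isotopy of $S$. Thus $\cd_i\sim\cd_{i+1}$.
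\end{proof}

\subsection{Moving the feet of a handle}
Let $m\subset H$ be a non-separating curve. Cut $S$ along $m$ and collapse the two new boundary circles to points $p_1,p_2$. Call the resulting surface $F^+$, and let $F=F^+\smallsetminus\inte Z$. The handle $H$ has become a disc containing $p_1$ and $p_2$. For a subcomplex $J\subseteq L'$, we write $F_J$ for the part of $F$ that comes from $P_J$.

A mapping class of $F^+$ fixing $p_1$ and $p_2$ lifts to a mapping class of $S$, uniquely up to a power of the Dehn twist $T_m$. Since $T_m\in\Gamma$, it makes sense to say that the class \emph{belongs to $\Gamma$}. Let $\Conf_2(F)$ be the space of ordered pairs of distinct points of $\inte F$. Each braid in $\pi_1(\Conf_2(F),(p_1,p_2))$ gives a mapping class by point-pushing. Let $N$ be the subgroup of those braids whose class belongs to $\Gamma$.

\begin{lem}\label{lem:clasp}
$N$ contains the kernel of $\pi_1\Conf_2(F)\to\pi_1(F,p_1)\times\pi_1(F,p_2)$.
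\end{lem}
\begin{proof}
Let $u$ be an embedded arc in $F$ from $\partial Z$ to one of the points $p_i$, avoiding the other one. Let $Q(u)\subset F^+$ be a regular neighbourhood of $Z\cup u$. Let $A$ be the group generated by the mapping classes supported in $Q(u)$, for all such arcs $u$.

We first check that the elements of $A$ belong to $\Gamma$. For an arc $u_0\subset F_o$, the classes supported in $Q(u_0)$ do so by \eqref{eq:local}. Let $u$ be any other arc ending at the same point $p_i$. Pull $Z$ along $u$ until it is close to $p_i$, rotate it around $p_i$, and send it back along $u_0$. This is a push of $Z$ that takes $Q(u)$ to $Q(u_0)$ up to isotopy. By Lemma~\ref{lem:carry}, the classes supported in $Q(u)$ belong to $\Gamma$ as well.

Next we show that $A$ contains the full twist of $p_1$ and $p_2$ in some disc of $F$. Take simple closed curves $x,y\subset Z$ that cross once, at a point $q$. Their complement in $Z$ is an annulus. At one of the four corners at $q$, start a finger of $x$ and a finger of $y$, and push them side by side across this annulus and out of $Z$. Continue along disjoint arcs $u_1,u_2\subset F$ until their tips reach $p_1$ and $p_2$. We obtain simple loops $\alpha_i\subset Q(u_i)$, based at $p_i$, that meet only at $q$. Orient them so that they first run to $q$ along the facing sides of the two fingers.

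The map $(s,t)\mapsto(\alpha_1(s),\alpha_2(t))$ on the unit square meets the diagonal of $F^+\times F^+$ once, and transversely. Its boundary is the commutator of the braids that move $p_1$ along $\alpha_1$ and $p_2$ along $\alpha_2$. This commutator is therefore a full twist along the arc that runs from $p_1$ to $q$ to $p_2$ on the facing sides. That arc can be isotoped off $Z$, as required.

Finally, $\Conf_2(F)$ is the complement of a connected submanifold of codimension two in $\inte F\times\inte F$. So the kernel in the statement is normally generated by this one full twist. Mapping classes supported in $F$ permute the arcs $u$, and hence normalise $A$. Thus point-pushing maps the whole kernel into $A$.
\end{proof}

\begin{lem}\label{lem:braids}
$N$ contains the image of $\pi_1\Conf_2(F_L)$.
\end{lem}
\begin{proof}
Call a loop \emph{local} if it lies in $F_\sigma$ for a simplex $\sigma$ of $L'$. Killing the loops in the surfaces $F_v$ turns $\pi_1(F)$ into the fundamental group of the $1$-skeleton of $L'$, and killing all local loops turns it into $\pi_1(L')$. By the hypothesis on $L$, every loop in $F_L$ is therefore a product, in $\pi_1(F)$, of conjugates of local loops.

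Let $\gamma\omega\gamma^{-1}$ be such a conjugate, where $\omega$ is a loop in $F_\sigma$ based in the interior of a piece, and $\gamma$ starts at $p_1$. Carry $H$ into that piece by an isotopy $(g_t)$ of $F$ under which $p_1$ traces $\gamma$. By Lemma~\ref{lem:carry}, the resulting decomposition satisfies $\cd'\sim\cd$. We may assume that $\omega$ avoids $g_1(p_2)$. Then $g_1^{-1}(\omega)$ is a loop at $p_1$ that avoids $p_2$ and represents $\gamma\omega\gamma^{-1}$. Pushing $p_1$ along it lifts to a diffeomorphism supported in $\inte P'_\sigma$. By \eqref{eq:local}, $N$ thus contains a braid with image $(\gamma\omega\gamma^{-1},1)$.

The same argument applies to $p_2$. So every braid in $F_L$ has the same image in $\pi_1(F,p_1)\times\pi_1(F,p_2)$ as some element of $N$, and Lemma~\ref{lem:clasp} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moves}]
We may assume that $L$ has at least two vertices, so that $R=P_L\smallsetminus\inte Z$ has genus at least $3$. Let $\Gamma_R$ be the preimage of $\Gamma$ in $\Mod(R)$. As $f$ is supported in $R$, it suffices to prove that $\Gamma_R=\Mod(R)$.

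Let $l\subset H$ be a curve crossing $m$ once. It lies in the $\Gamma_R$-orbit of $m$, because $\Gamma_R$ contains the classes supported in $H$. Any simple closed curve $l'\subset R$ that crosses $m$ once becomes an embedded arc from $p_1$ to $p_2$ in $F_L$. Braids in $F_L$ act transitively on the isotopy classes of such arcs: shrink one arc, move it, and expand it along the other. By Lemma~\ref{lem:braids}, some element of $\Gamma_R$ takes $l$ to $l'$, up to a power of $T_m$. So the orbit of $m$ contains every curve that crosses $m$ once.

Consider the graph whose vertices are the isotopy classes of non-separating curves in $R$, two being adjacent if they cross once. The group $\Gamma_R$ acts on it, and the orbit of $m$ contains all neighbours of $m$. This graph is connected \cite[Lemma 4.5]{FM}, so the action is transitive on vertices. Since $T_m\in\Gamma_R$, all twists about non-separating curves lie in $\Gamma_R$. In genus at least two they generate $\Mod(R)$ \cite[Corollary 4.16]{FM}.
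\end{proof}

\begin{cor}\label{cor:moves}
Let $K=X_r$ be simply connected, and let $\cd$ be standard.
\begin{enumerate}
\item If $f$ has compact support, then finitely many moves turn $\cd$ into $f\cd$.
\item Suppose that $X_r$ also witnesses that $X$ is simply connected at infinity. Let $\psi$ be any orientation-preserving diffeomorphism of $\Sigma$. Then there is an infinite sequence of moves starting from $\cd$, at simplices $\sigma_0,\sigma_1,\dots$, such that each vertex $v$ lies in only finitely many $\sigma_i$ and its piece is eventually $\psi(P_v)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Choose $L$ to contain all vertices whose pieces meet the support of $f$, and one more vertex $o$. A suitable $L'$ exists because $K$ is simply connected.

(2) Exhaust $\Sigma$ by compact connected subsurfaces $\Sigma_1\subset\Sigma_2\subset\cdots$ with connected boundary. By the classification of compact surfaces, there is a compactly supported diffeomorphism $\psi_n$ that agrees with $\psi$ on $\Sigma_n$. Let $\psi_0$ be the identity. The supports of the maps $f_n=\psi_{n-1}^{-1}\psi_n$ are compact and leave every compact set.

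Given a finite set $C$, take $C'$ as in the definition of simple connectivity at infinity. Since $K$ has one end, we may enlarge $C'$ so that $K-C'$ is connected. For all large $n$ we can apply Theorem~\ref{thm:moves} to $f_n$ with $L\subseteq K-C'$ and $L'\subseteq K-C$. So we can choose moves from $\cd$ to $f_n\cd$, for all $n$, in such a way that each vertex is used for only finitely many $n$. Applying $\psi_{n-1}$ gives moves at the same simplices from $\psi_{n-1}\cd$ to $\psi_n\cd$. Concatenate them.
\end{proof}

\section{Triangulations and metrics with prescribed geometry}

In Theorems~\ref{thm:A} and~\ref{thm:B}, the implication (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) is Lemma~\ref{lem:necessary}. We now prove (1)$\Rightarrow$(3), taking $K=X_r$ for a suitable $r$.

\subsection{Cutting moves into steps of bounded size}
There are finitely many topological types of pieces. So we can fix $n_0$ such that each type has a triangulation with at most $n_0$ triangles and with three edges on each boundary circle. A \emph{frame} is a decomposition together with a triangulation of $\Sigma$ that restricts to such a triangulation on each piece. Two frames \emph{differ at $\sigma$} if they have the same triangulated pieces $P_v$ for all $v\notin\sigma$.

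If $P$ is a triangulated surface, the \emph{prism triangulation} of $P\times I$ is obtained from the product cell structure by coning first the squares and then the prisms from their centres. Two frames that differ at $\sigma$ are \emph{$n$-close} if $P_\sigma\times I$ has a triangulation with at most $n$ tetrahedra that restricts to the two frames at its two ends and to the prism triangulation on $\partial P_\sigma\times I$.

\begin{lem}\label{lem:steps}
There is $n_1$ such that any two frames that differ at a simplex $\sigma$ are joined by a finite sequence of frames, all differing at $\sigma$, in which consecutive frames are $n_1$-close.
\end{lem}
\begin{proof}
Fix the triangulated pieces outside $P_\sigma$, and let $\mathcal H$ be the group of homeomorphisms of $P_\sigma$ that fix its boundary pointwise. It acts on the frames in question and preserves $n$-closeness. There are finitely many orbits, with representatives $\tau_1,\dots,\tau_k$ say. Since $\Mod(P_\sigma)$ is finitely generated, $\mathcal H$ is generated by its identity component and finitely many elements $h_j$.

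Any two of these frames are $n$-close for some $n$, because a triangulation of the boundary of a compact $3$-manifold extends to the manifold. Choose $n$ so that $\tau_1$ is $n$-close to every $\tau_i$, to every $h_j\tau_1$, and to $h\tau_1$ for every $h$ in the identity component. The last condition is met by transporting the prism triangulation along an isotopy. The set of frames that can be reached from $\tau_1$ by $n$-close steps is then $\mathcal H$-invariant and meets every orbit, so it contains all frames in question.

Up to homeomorphism there are finitely many possibilities for $P_\sigma$, together with its triangulated boundary circles and their assignment to the vertices of $\sigma$. So one value $n_1$ works in all cases.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $M$ be a one-ended orientable $3$-manifold, and let $(a_n)_{n\in\Z}$ be given by Lemma~\ref{lem:surgery}. Fix a frame $\tau$ on a standard decomposition $\cd$, a vertex $w$, and a non-separating curve $a$ in $P_w$. Choose compactly supported diffeomorphisms $f_n$ with $f_n(a)=a_n$.

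Triangulate the result of surgery along $a$ in $\Sigma\times I$ as follows. Use the prism triangulation on $P_v\times I$ for $v\neq w$, and a fixed triangulation of the surgered $P_w\times I$ that has the same boundary as the prism triangulation. Transporting this by $f_n$, we triangulate the part of $M$ between the heights $n-1/4$ and $n+1/4$. Both of its boundary surfaces carry the frame $f_n\tau$.

It remains to fill in the product $\Sigma\times[n+1/4,n+3/4]$ between the frames $f_n\tau$ and $f_{n+1}\tau$. By Corollary~\ref{cor:moves}(1), finitely many moves lead from $f_n\cd$ to $f_{n+1}\cd$. Starting from $f_n\tau$, triangulate the new pieces after each move. We arrive at a frame on $f_{n+1}\cd$ that agrees with $f_{n+1}\tau$ on all but finitely many pieces. Correct the triangulation of each offending circle $c_e$ by a change at $e$, and then that of each offending piece by a change at its vertex.

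By Lemma~\ref{lem:steps}, we thus have a finite sequence of frames from $f_n\tau$ to $f_{n+1}\tau$ in which consecutive frames differ at a simplex and are $n_1$-close. Divide the product into one layer for each step, using a trivial step if the two frames coincide. In the layer of a step at $\sigma$, use the triangulation of $P_\sigma\times I$ given by closeness, and prisms over all other pieces.

Altogether $M$ is now a union of layers, which we number consecutively by $i\in\Z$. Each layer consists of connected blocks with boundedly many tetrahedra: one block for a simplex $\sigma_i$, and one for each vertex outside $\sigma_i$. Let $M_{(v,i)}$ be the block of layer $i$ to which $v$ belongs. It contains the piece of $v$ in both boundary frames of that layer. So adjacent vertices of $K^{(1)}\times\Z$ have intersecting blocks. Conversely, if $M_{(u,i)}$ meets $M_{(v,j)}$, then $|i-j|\leq1$ and $d_K(u,v)\leq3$. By Remark~\ref{rmk:blocks}, the triangulation has bounded degree and is quasi-isometric to $K^{(1)}\times\Z$, and hence to $X\times\Z$.
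\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Thicken the splitting surface in \eqref{eq:heegaard} to write
\[
M=W^-\cup(\Sigma\times[0,1])\cup W^+ .
\]
Identify both $W^-$ and $W^+$ with $W_K$. This gives covers $(W_v^\pm)$ of $W^\pm$, and standard decompositions $\cd$ and $\psi\cd$ of $\Sigma$, where $\psi$ is a diffeomorphism. As $W$ admits a reflection, we may assume that $\psi$ preserves orientation.

Let $\cd=\cd_0,\cd_1,\dots$ be the sequence given by Corollary~\ref{cor:moves}(2), where $\cd_i=(P_v^i)$ is changed into $\cd_{i+1}$ by a move at $\sigma_i$. Put $t_i=1-2^{-i}$ and
\[
M_v=W_v^-\ \cup\ \bigcup_{i\geq0}P_v^i\times[t_i,t_{i+1}]\ \cup\bigcup_{i:\,v\in\sigma_i}P^i_{\sigma_i}\times\{t_{i+1}\}\ \cup\ W_v^+ .
\]
Since $P^i_v=\psi(P_v)$ for large $i$, each $M_v$ is compact and connected. The cover is locally finite, because a compact subset of $\Sigma$ lies in the interior of a finite union of pieces $\psi(P_v)$, and these are all in place after finitely many moves. Adjacent vertices have intersecting sets, and $M_u\cap M_v\neq\emptyset$ implies $d_K(u,v)\leq3$. So the cover is modelled on $K^{(1)}$, and Lemma~\ref{lem:metric} applies.
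\end{proof}

\section{Removing the factor $\Z$}

\subsection{An obstruction}
Let $\mathcal P$ be a finite presentation of a group $G$, and let $k\geq1$. We can compute a finite connected graph $Y=Y(\mathcal P,k)$, whose degrees are bounded by an absolute constant, with an epimorphism $\pi_1(Y)\to G$ such that
\begin{enumerate}
\item[(a)] the kernel is normally generated by triangles of $Y$;
\item[(b)] the kernel contains all closed walks of length at most $k$.
\end{enumerate}

To do this, first change the presentation so that its relators, $n$ in number, have length at most three. Let $B$ be a subcubic graph consisting of a tree and one further edge for each generator. Each relator is a closed walk that uses each edge of $B$ at most six times. Attach to $B\times[0,n]$, along the $i$th relator at height $i$, a disc with a triangulation of bounded degree. Two barycentric subdivisions give a simplicial $2$-complex of bounded degree with fundamental group $G$. Now cut each triangle into $(4k)^2$ congruent triangles, and let $Y$ be the $1$-skeleton. The degrees stay bounded. A walk of length at most $k$ lies in the open star of a vertex of the complex before this last subdivision, which gives (b).

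Fix a base vertex $y_0$ of $Y$. For an integer $C\geq1$, a \emph{$C$-certificate} for $Y$ consists of
\begin{itemize}
\item a compact connected triangulated $3$-manifold $N$ with boundary, which has at most $C|V(Y)|$ tetrahedra and embeds in $S^3$;
\item $C$-Lipschitz maps $f\colon V(N)\to V(Y)$ and $g\colon V(Y)\to V(N)$, such that $d(fg(y),y)\leq C$ for all $y$, and $f$ sends every vertex of $\partial N$ to $y_0$.
\end{itemize}

\begin{lem}\label{lem:certificate}
If $Y(\mathcal P,(C+1)^2)$ has a $C$-certificate, then $G$ is trivial.
\end{lem}
\begin{proof}
Extend $f$ and $g$ by sending edges to geodesics. Triangles of $N$ go to closed walks of length at most $3C$, so by (b) the map $f$ induces a homomorphism $\pi_1(N)\to G$. A closed walk in $Y$ differs from its image under $fg$ by closed walks of length at most $1+2C+C^2$, so this homomorphism is onto. It kills all loops in $\partial N$. But these loops normally generate $\pi_1(N)$. Indeed, each component of $\partial N$ separates $S^3$, so by van Kampen's theorem the quotient of $\pi_1(N)$ by these loops is a quotient of $\pi_1(S^3)$.
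\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take all graphs $Y(\mathcal P,k)$, where $\mathcal P$ presents the trivial group and $k\geq1$. Attach them by their base vertices to distinct vertices of a ray. The resulting graph $X$ has bounded degree and one end. By (a), the complex $X_1$ is simply connected, and it remains so when we delete an initial segment of the ray together with the graphs attached to it. By Theorem~\ref{thm:B}, $X$ is quasi-isometric to a complete Riemannian metric on $\R^3$, which then has a uniform net.

Suppose that $M$ is a bounded degree triangulation of $\R^3$, and that $f_0\colon V(M)\to V(X)$ is a quasi-isometry with quasi-inverse $g_0$. We claim that there is $C$ such that every attached graph $Y$ has a $C$-certificate.

Let $N_0$ be the full subcomplex on the vertices within distance $R$ of $g_0(V(Y))$. If $R$ is large, independently of $Y$, then $N_0$ contains a geodesic between the $g_0$-images of any two adjacent vertices of $Y$, and it contains every simplex that meets $f_0^{-1}(Y)$. Let $N$ be the regular neighbourhood of $N_0$ in the second barycentric subdivision, and let $g$ be the restriction of $g_0$. To define $f$ at a vertex of $N$, choose a vertex of the smallest simplex of $M$ containing it, apply $f_0$, and then apply the retraction $X\to Y$ that sends everything outside $Y$ to $y_0$. For a vertex of $\partial N$ that simplex is not in $N_0$, so the value is $y_0$. The remaining bounds depend only on $R$, the degrees of $M$ and the quasi-isometry constants. This proves the claim.

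Fix this $C$. By the claim and Lemma~\ref{lem:certificate}, a finite presentation $\mathcal P$ defines the trivial group if and only if $Y(\mathcal P,(C+1)^2)$ has a $C$-certificate. There are finitely many candidates for a certificate. Each can be checked, because it is decidable whether a compact triangulated $3$-manifold embeds in $S^3$ \cite{MSTW}. So triviality of finitely presented groups is decidable, contradicting the Adian--Rabin theorem \cite{Rabin}.
\end{proof}

\subsection{Lie groups}
A simply connected Lie group $G$ of dimension $d$ is \emph{completely solvable} if it has closed connected normal subgroups $G_1<\dots<G_d=G$ with $\dim G_k=k$. We equip these groups with left-invariant metrics. Simply connected nilpotent Lie groups are examples, and by the Iwasawa decomposition every symmetric space of non-compact type is isometric to such a group.

Call a ray in $3$-space \emph{straight} if some homeomorphism to $\R^3$ takes it to a coordinate half-line. The idea of the next proof is to stack copies of $\R^3$ by gluing them along spanning trees.

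\begin{proof}[Proof of Theorem~\ref{thm:D}]
Fix an isomorphism $\rho\colon\R\to G_1$. Conjugation by an element of $G$ multiplies the parameter of $\rho$ by a positive constant. We prove the following statement for $3\leq k\leq d$ by induction.

\smallskip
\emph{There are a bounded degree triangulation $M$ of $\R^3$, a quasi-isometry $q\colon V(M)\to G_k$, and a straight ray $r=r_0r_1\cdots$ in the $1$-skeleton, such that $q(r_n)$ is at bounded distance from $\rho(s_n)$ for some non-decreasing quasi-isometry $n\mapsto s_n$ from $\mathbb N$ to $[0,\infty)$.}
\smallskip

Let $k=3$. The group $G_3/G_1$ is a Euclidean or hyperbolic plane, up to scale. Take a regular tessellation of it by triangles, with the identity as a vertex. Each vertex is a coset $gG_1$, which we regard as a line with vertices $g\rho(j)$, $j\in\Z$. Adjacent cosets are related by right multiplication by an element of a fixed compact set. This map moves points a bounded distance, and it is affine and increasing, with slope bounded above and below. Join the two lines by a triangulated strip whose rungs follow it.

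Over each triangle, three strips form an infinite cylinder. Going once around it translates a line by a bounded amount, so the cylinder is cut by disjoint cycles of bounded length into annuli of bounded size. Cone off these cycles, and then the resulting spheres. We obtain a bounded degree triangulation of $\R^2\times\R$ that is quasi-isometric to $G_3$. The positive half of the line $G_1$ is the required ray.

Now assume the statement for some $k<d$, and choose $t\in G_{k+1}\smallsetminus G_k$. The automorphism $g\mapsto t^{-1}gt$ of $G_k$ corresponds under $q$ to a quasi-isometry $\Phi$ of $V(M)$. The closed subgroup $\langle t\rangle G_k$ is cocompact in $G_{k+1}$. Hence $G_{k+1}$ is quasi-isometric to the graph
\begin{equation}\label{eq:stack}
\bigsqcup_{i\in\Z}M^{(1)}\times\{i\},\quad\text{with an edge from each }(x,i)\text{ to }(\Phi(x),i+1).
\end{equation}
The automorphism rescales $\rho$. So, after changing $\Phi$ by a bounded amount, we may assume that it maps the vertices of $r$ monotonically into $r$.

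Let $T\supseteq r$ be a spanning tree of $M^{(1)}$ as in Lemma~\ref{lem:tree}. Extend $\Phi$ to $T$ by sending edges to paths of bounded length, and edges of $r$ to subpaths of $r$. The inclusion of $T$, the map $\Phi\colon T\to M^{(1)}$ and the inclusion of $r$ cover each vertex and edge boundedly many times. We perturb them to disjoint embeddings, with images $T^+$, $T^-$ and $r'$, as follows. A neighbourhood of $M^{(1)}$ consists of balls around the vertices and tubes around the edges. Use parallel strands in each tube, and join them up by tame graphs in each ball. In the balls along $r$, draw the three copies of $r$ first, as parallel strands.

Only finitely many local patterns are needed. So the complement $V$ of an open regular neighbourhood of $T^+\cup T^-$ has a bounded degree triangulation with $r'$ in its $1$-skeleton. Removing a graph disconnects none of the balls and tubes, nor the discs between them, so $V$ is quasi-isometric to $M$.

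The three copies of $r$ run parallel to a straight ray, so some homeomorphism makes them three disjoint half-lines of $\R^3$. Attaching the finite trees does not change their regular neighbourhoods up to isotopy. Hence $V\cong\R^2\times[0,1]$, with $r'$ a horizontal half-line.

Each boundary plane $\partial^\pm V$ is cut by meridians, one for each edge of $T$, into holed spheres of bounded size, one for each vertex of $T$. Choose a homeomorphism $\partial^+V\to\partial^-V$ that matches corresponding holed spheres. Defining it first on the meridians, we again need only finitely many local models, so it is simplicial after a bounded subdivision. Use it to glue $\partial^+V\times\{i\}$ to $\partial^-V\times\{i+1\}$ for all $i\in\Z$. The result is a bounded degree triangulation of $\R^2\times\R$. The gluing identifies points near $x$ in one copy with points near $\Phi(x)$ in the next, so this triangulation is quasi-isometric to the graph \eqref{eq:stack}. The ray $r'\times\{0\}$ is straight and follows $\rho$ as required.
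\end{proof}

\section{Concluding remarks and further questions}

\subsection{Higher dimensions}
The existence results pass from $\R^3$ to all higher-dimensional Euclidean spaces.

\begin{prop}
Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:D} remain true if $\R^3$ is replaced by $\R^n$, for any $n\geq4$.
\end{prop}
\begin{proof}
Necessity is Lemma~\ref{lem:necessary}. For Theorem~\ref{thm:B}, map $\R^2\times\R^{n-2}$ onto a half-space by $(x,y)\mapsto(x,|y|)$, and then collapse concentric circles in the boundary plane to points. This is a proper surjection $\R^n\to\R^3$ with connected fibres. Pull back the cover constructed in the proof of Theorem~\ref{thm:B}, and apply Lemma~\ref{lem:metric}.

For the other two theorems, suppose that our triangulation of $\R^3$ has a straight ray in its $1$-skeleton. Removing an open regular neighbourhood of the ray leaves a half-space $U$ of the same quasi-isometry type. Then $\partial(U\times[0,1]^{n-2})\cong\R^n$ has a bounded degree triangulation quasi-isometric to $U$.

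The proof of Theorem~\ref{thm:D} provides such a ray. In the proof of Theorem~\ref{thm:A}, let the splitting surface be a horizontal plane with standard handles. Choose $\tau$ so that one of its rays is a half-line in this plane that misses the handles. This is possible because cutting $\Sigma$ along any ray gives a half-plane with infinitely many handles \cite{BM}. The image of this ray under $f_0$ is simplicial for $f_0\tau$, and it is straight because $f_0$ has compact support.
\end{proof}

\subsection{Groups}
The graph used for Theorem~\ref{thm:C} is far from homogeneous. Theorems~\ref{thm:A} and~\ref{thm:D} answer the following question for many groups, but we do not know the answer in general, or even for all hyperbolic groups.

\begin{question}
Let $G$ be finitely presented, one-ended and simply connected at infinity. Is $G$ quasi-isometric to a bounded degree triangulation of $\R^3$?
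\end{question}

Finally, the Mess--Maillot theorem needs no assumption on how far a loop must travel in order to contract. In our triangulations short loops may bound only very large discs, and by Theorem~\ref{thm:A} the topology of $\R^3$ and a degree bound do not single out $3$-manifold groups. A characterisation of these groups by quasi-isometries to $\R^3$ must therefore use a further hypothesis, such as uniform contractibility or the conformal condition of \cite{Maillot3}.

\end{document}
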